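\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Means}{\textsc{Binary $r$-Means}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Binary $r$-Means in Single-Exponential Time\\ and the Limits of Subexponential Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\Means{} asks whether at most $k$ entries of a binary $m\times n$ matrix can be flipped so that at most $r$ distinct columns remain. Fomin, Golovach and Panolan solved it in time $2^{\Oh(k\log k)}(nm)^{\Oh(1)}$. They asked whether this is optimal, and whether time subexponential in $k$ is possible for every $r$. We obtain the following answers.
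\begin{itemize}
\item The problem is solvable deterministically in time $2^{\Oh(k)}(nm)^{\Oh(1)}$. It has no $2^{o(k)}(nm)^{\Oh(1)}$-time algorithm unless all of W[1] has randomized fixed-parameter algorithms. This lower bound does not use the Exponential Time Hypothesis (ETH).
\item The problem is solvable in time $2^{\Oh(\sqrt{rk}+r\log k)}(nm)^{\Oh(1)}$.
\item It is subexponential in $k$ whenever $r=o(k)$. It is subexponential whenever $r=2^{o(k)}$ if and only if ETH fails. The W[1] lower bound already holds for $r\le 2^{\gamma k}$, for every $\gamma>0$.
\end{itemize}
\end{abstract}

\section{Introduction}

We study the approximation of a binary matrix by a binary matrix with few distinct columns, where the error is the number of changed entries. Writing $d_H$ for the Hamming distance, we can state this as a clustering problem.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\Means\\[2pt]
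\emph{Input:} A binary $m\times n$ matrix $\mathbf A$ with columns $a^1,\dots,a^n$, and integers $r\ge1$ and $k\ge0$.\\
\emph{Task:} Decide whether there are $c^1,\dots,c^r\in\{0,1\}^m$ with $\sum_{i=1}^n\min_j d_H(a^i,c^j)\le k$.
\end{minipage}}
\end{center}

\subsection{Related work}

\noindent\textbf{Algorithms for \Means.}
The problem goes back to the segmentation problems of Kleinberg, Papadimitriou and Raghavan~\cite{KPR}, and it is NP-hard for $r=2$~\cite{Feige}. Fomin, Golovach and Panolan~\cite{FGP} gave a $2^{\Oh(k\log k)}(nm)^{\Oh(1)}$-time algorithm, which combines color coding with the algorithm of Marx~\cite{Marx} for \textsc{Consensus Patterns}. They also gave an algorithm with running time $2^{\Oh(r\sqrt{k\log(k+r)})}(nm)^{\Oh(1)}$. The journal version of~\cite{FGP} lowers this exponent to $\Oh(\sqrt{rk\log(k+r)\log r})$.

Later work extended the bound $2^{\Oh(k\log k)}$ to other distances~\cite{FGS} and to size constraints~\cite{FGPu}, and considered fairness constraints~\cite{GHW}. To our knowledge, the two bounds of~\cite{FGP} have not been improved.

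\head{The Exponential Time Hypothesis.}
A refutation of ETH was announced in 2026~\cite{OAI}; see also~\cite{DL}. Firbas and Sorge~\cite{FS} and Kundu et al.~\cite{KPSXZ} have turned subexponential satisfiability algorithms into subexponential algorithms for \textsc{Cluster Editing}. An ETH-based lower bound would therefore not be a satisfactory answer to the questions of~\cite{FGP}. We have not verified the announced refutation, and none of our proofs depends on it. As far as we know, the failure of ETH does not imply a collapse of W[1].

\subsection{Our results and methods}

Table~\ref{tab} summarizes the results. All our algorithms are deterministic.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Range of $r$ & Upper bound & Lower bound\\ \hline
arbitrary & $2^{\Oh(k)}$, Thm~\ref{thm:single} & no $2^{o(k)}$ unless W[1] collapses, Thm~\ref{thm:lower}\\ \hline
$\Omega(k)\le r\le 2^{o(k)}$ & $2^{o(k)}$ if ETH fails, Thm~\ref{thm:eth} & no $2^{o(k)}$ if ETH holds, Thm~\ref{thm:eth}\\ \hline
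$r=o(k)$ & $2^{o(k)}$, Thm~\ref{thm:eth} & \\ \hline
$r\le k/\log^2k$ & $2^{\Oh(\sqrt{rk})}$, Thm~\ref{thm:rk} & \\ \hline
\end{tabular}
\caption{Dependence on $k$, with factors $(nm)^{\Oh(1)}$ omitted. The collapse of W[1] refers to randomized fixed-parameter algorithms. The theorems give the precise statements.}\label{tab}
\end{table}

Our main result is that the optimal dependence on $k$ is $2^{\Theta(k)}$ (Theorems~\ref{thm:single} and~\ref{thm:lower}). The algorithm keeps the color coding~\cite{AYZ} of~\cite{FGP}, but replaces Marx's algorithm by a new enumeration of candidate means (Lemma~\ref{lem:means}). Like Marx, we exploit the fact that each coordinate of a mean is supported by half of its cluster. We do so with a weight update modeled on prediction with sleeping experts~\cite{FSSW}. For the lower bound we reduce \textsc{Even Set}~\cite{Even} with parameter $t$ to instances with $k=\Oh(t^7\log n)$. The use of a parameter of logarithmic size to exclude subexponential time is in the spirit of~\cite{CJ}.

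Lemma~\ref{lem:means} also yields the exponent $\Oh(\sqrt{rk}+r\log k)$ (Theorem~\ref{thm:rk}). As in~\cite{FGP}, we guess some means and treat the few remaining points by exhaustive methods. We count the possible sets of remaining points by integer partitions, as was done for cutwidth in~\cite{FP}.

Finally, Theorem~\ref{thm:eth} determines how large $r$ can be while subexponential time remains possible. If the announced refutation of ETH is correct and W[1] does not collapse, the threshold is $\log r=o(k)$. The proof is a Turing reduction to 3-SAT formulas of size linear in $k$. It uses coordinate sampling~\cite{IM}, random separation~\cite{CCC}, and a fingerprint argument of the kind used for containers and spread approximations~\cite{KW,KZ}.

Section~\ref{sec:prelim} contains notation and tools. Section~\ref{sec:k} treats the parameter $k$, Section~\ref{sec:rk} the parameters $r$ and $k$, and Section~\ref{sec:eth} the connection with ETH. Open problems are listed in Section~\ref{sec:concl}.

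\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and identify a binary vector with its set of nonzero rows, so $d_H(x,y)=|x\triangle y|$. A \emph{translation} $x\mapsto x\triangle o$ preserves all distances. We assume $2\le k\le nm$, as the other cases are polynomial. Constants hidden by $\Oh(\cdot)$ are absolute, and those hidden by $\Oh_\eps(\cdot)$ may depend on $\eps$.

\subsection{Clusters and packings}

Let $P$ be the set of distinct columns of $\mathbf A$, called \emph{points}. The \emph{weight} $w(y)$ of a point is its multiplicity, and $w(C)=\sum_{y\in C}w(y)$. Equal columns can be sent to the same nearest vector $c^j$, so it suffices to partition $P$.

A \emph{cluster} is a nonempty set $C\subseteq P$, and
\[\cost(C)=\min_c\sum_{y\in C}w(y)\,d_H(y,c).\]
The minimum is attained by the \emph{mean} of $C$, which is the weighted majority vector with ties resolved to $0$. In every row, the mean agrees with points of total weight at least $w(C)/2$.

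A \emph{packing} is a family of disjoint clusters, each with at least two points. Its \emph{cost} is the sum of their costs, and its \emph{saving} is $\sum_C(|C|-1)$. Points not covered by the packing form clusters of cost zero. Hence we have a yes-instance if and only if some packing has cost at most $k$ and saving at least $|P|-r$.

At most one point of a cluster equals its mean, so $\cost(C)\ge|C|-1$. Thus a packing of cost at most $k$ covers at most $2k$ points, and a yes-instance has $|P|\le k+r$.

\begin{proposition}[{\cite[Theorem 2 of the arXiv version]{FGP}}]\label{prop:kernel}
In polynomial time one can either solve an instance of \Means{} or replace it by an equivalent instance with the same $r$ and $k$ whose matrix has $(k+r)^{\Oh(1)}$ entries.
\end{proposition}

ETH asserts that, for some $\eps>0$, 3-SAT with $N$ variables cannot be solved in time $\Oh(2^{\eps N})$. It fails if, for every $\eps>0$, \textsc{Independent Set} on $N$-vertex graphs of maximum degree four is solvable in time $\Oh_\eps(2^{\eps N})$~\cite{IPZ,JS}.

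\subsection{Guessing}

An unknown object can be \emph{guessed with $b$ bits} if a list of at most $2^b$ objects containing it can be computed in time $2^{\Oh(b)}$ times a polynomial. The algorithm then branches over the list. Our branches only report values that genuine solutions achieve, so wrong guesses do no harm.

The next lemma is a deterministic form of color coding with extra colors~\cite{HWZ} and of random separation~\cite{CCC}. Its proof follows Naor, Schulman and Srinivasan~\cite{NSS}.

\begin{lemma}\label{lem:hash}
Let $B$ be an unknown subset of a given set $U$, with $|B|\le K$ for a given $K\ge2$.
\begin{itemize}
\item[(i)] For an integer $\alpha\ge2$, a coloring $U\to[4\alpha K]$ that is injective on $B$ can be guessed with $\Oh(K/\alpha+\sqrt K\log(\alpha K)+\log|U|)$ bits.
\item[(ii)] Let $\ell\colon B\to\{0,\dots,L\}$ be an unknown labeling that is nonzero on at most $\gamma K$ elements, where $L\ge 1$ and $0<\gamma\le1/2$. An extension of $\ell$ to $U$ can be guessed with $\Oh(\gamma K\log(L/\gamma)+\sqrt K\log(K/\gamma)+\log|U|)$ bits.
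\end{itemize}
\end{lemma}

\begin{proof}
(i) By~\cite{NSS}, one can construct in polynomial time $K^{\Oh(1)}\log|U|$ maps $U\to[K^2]$, one of which is injective on $B$. So assume $U=[K^2]$. Put $b=\lceil\sqrt K\rceil$, and guess a partition of $U$ into $b$ intervals, each containing at most $b$ elements of $B$.

A random map $U\to[\alpha b]$ is injective on a fixed set of size at most $b$ with probability at least $e^{-b/\alpha}$. There are $2^{\Oh(b\log K)}$ such sets. Repeated use of conditional expectations therefore gives $\Oh(e^{b/\alpha}b\log K)$ maps such that each of these sets is mapped injectively by one of them. This takes time $2^{\Oh(b\log(\alpha K))}$. Guess one map for each interval, and give different intervals disjoint palettes. This uses $\alpha b^2\le4\alpha K$ colors.

(ii) Apply (i) with $\alpha=\lceil1/\gamma\rceil$. Then guess the at most $\gamma K$ colors that carry nonzero labels, together with those labels. There are at most $(4e\alpha L/\gamma)^{\gamma K}$ choices.
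\end{proof}

\section{\Means{} parameterized by $k$}\label{sec:k}

\subsection{A single-exponential algorithm}

\begin{theorem}\label{thm:single}
\Means{} is solvable in time $2^{\Oh(k)}(nm)^{\Oh(1)}$. Within this time one can compute, for a given $X\subseteq P$ and every $\kappa\le k$, the maximum saving of a packing in $X$ of cost at most $\kappa$.
\end{theorem}

The key step is to list the possible means without knowing the clusters.

\begin{lemma}\label{lem:means}
Given integers $1\le a\le b\le k$, one can compute in time $2^{\Oh(\sqrt{ab})}(nm)^{\Oh(1)}$ a list of $2^{\Oh(\sqrt{ab})}|P|^3$ vectors with the following property. It contains the mean $c$ of every cluster $C$ that satisfies $\min_{y\in C}d_H(y,c)\le a$ and $\cost(C)\le b\,w(C)$.
\end{lemma}

\begin{proof}
We try every $x\in P$ as a point with $d_H(x,c)\le a$, and translate so that $x=\emptyset$. Then $|c|\le a$. Put $\theta=a/(a+b)$.

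We define a random process that builds a set by deciding on the rows $i=1,\dots,m$ in turn. It maintains a score $\omega_y>0$ for each $y\in P$, initially $1$. On reaching row $i$, it computes
\[\Omega=\sum_{y\in P}\omega_y,\qquad \Omega_i=\sum_{y\ni i}\omega_y,\qquad q_i=\theta\,\Omega_i/\Omega,\]
and does one of the following.
\begin{itemize}
\item With probability $1-q_i$, it rejects $i$ and multiplies $\omega_y$ by $1-\theta$ for all $y\ni i$. This multiplies $\Omega$ by $1-q_i$.
\item With probability $q_i$, it accepts $i$ and multiplies $\omega_y$ by $\Omega/\Omega_i=\theta/q_i\ge1$ for all $y\ni i$. This at most doubles $\Omega$.
\end{itemize}

Consider the run that accepts exactly the rows of $c$. Each $i\in c$ lies in points of $C$ of total weight at least $w(C)/2$. In particular $q_i>0$, so this run exists. At its end, the score of a point $y$ is at most the total score, that is,
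\[(1-\theta)^{|y\setminus c|}\prod_{i\in y\cap c}\frac{\theta}{q_i}\ \le\ |P|\,2^a\prod_{i\notin c}(1-q_i).\]
Take the geometric mean of these inequalities over $y\in C$, with exponents $w(y)/w(C)$. The weighted average of $|y\setminus c|$ is at most $b$. Each factor $\theta/q_i\ge1$ with $i\in c$ receives an exponent of at least $1/2$. Hence
\[(1-\theta)^{b}\prod_{i\in c}\Big(\frac{\theta}{q_i}\Big)^{1/2}\ \le\ |P|\,2^a\prod_{i\notin c}(1-q_i).\]
After squaring, we see that the probability of the run satisfies
\[\prod_{i\in c}q_i\prod_{i\notin c}(1-q_i)\ \ge\ \prod_{i\in c}q_i\prod_{i\notin c}(1-q_i)^2\ \ge\ \tau:=\frac{\theta^a(1-\theta)^{2b}}{4^a|P|^2}.\]
We have $\theta^{-a}=(1+b/a)^a\le e^{2\sqrt{ab}}$ and $(1-\theta)^{-2b}\le e^{2a}$. So $1/\tau=2^{\Oh(\sqrt{ab})}|P|^2$.

We explore the decision tree of the process. We discard a node if it is reached with probability less than $\tau$, or if more than $a$ rows have been accepted. At most $1/\tau$ nodes survive on each level, and $c$ is among the surviving leaves.

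The arithmetic can be done exactly. Only ratios of scores matter, so we keep the scores integral. A rejection multiplies each score by $b$ or $a+b$. An acceptance multiplies it by $\Omega$ or $\Omega_i$, which at most doubles the maximum bit length, up to an additive $\Oh(\log|P|)$. As there are at most $a$ acceptances, all numbers have $2^a(nm)^{\Oh(1)}$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $\mathcal L$ be the list from Lemma~\ref{lem:means} for $a=b=k$. It contains the mean of every cluster of cost at most $k$. Fix an optimal packing in $X$ of cost at most $\kappa$. By Lemma~\ref{lem:hash}(i) with $\alpha=2$, guess a coloring $\chi\colon X\to[16k]$ that is injective on the covered points. For each set $J$ of at least two colors, compute
\[f(J)=\min_{c\in\mathcal L}\ \sum_{j\in J}\ \min_{\chi(y)=j}w(y)\,d_H(y,c),\]
where an empty minimum is infinite.

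Disjoint color sets $J_1,\dots,J_t$ yield a packing with saving $\sum_i(|J_i|-1)$ and cost at most $\sum_if(J_i)$. Conversely, each cluster $C$ of the fixed packing satisfies $f(\chi(C))\le\cost(C)$. So it remains to minimize $\sum_if(J_i)$ for each value of the saving. Dynamic programming over sets of colors does this in time $3^{16k}(nm)^{\Oh(1)}$.
\end{proof}

\subsection{Ruling out subexponential time}

In \textsc{Even Set} we are given vectors $v_1,\dots,v_N$ over $\mathrm{GF}(2)$ and a parameter $t_0$. The question is whether some nonempty set of at most $t_0$ indices is \emph{zero-sum}, meaning that its vectors add up to zero. Bhattacharyya et al.~\cite{Even} proved that this problem is W[1]-hard under randomized reductions.

\begin{theorem}\label{thm:lower}
Let $\gamma>0$. Suppose that \Means{} is solvable in time $2^{o(k)}(nm)^{\Oh(1)}$ on instances with $r\le2^{\gamma k}$. Then \textsc{Even Set}, and hence every problem in W[1], has a randomized fixed-parameter algorithm.
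\end{theorem}

\begin{proof}
Replace each $v_i$ by the two vectors $(v_i,e_i)$ and $(0,e_i)$, where $e_i$ is the $i$th unit vector, and double $t_0$. A zero-sum set contains both or neither of these two vectors. So we may assume that all zero-sum sets have even size.

We try $t=2,4,\dots$, up to $\min\{t_0,N\}$, in increasing order. It suffices to decide whether there is a zero-sum set of size $t$, given that there is no smaller nonempty one.

\head{Detecting a zero-sum set.}
For $z\in\{-1,1\}^t$, write
\[|z_1+\dots+z_t|=\sum_{I\subseteq[t]}\beta_I\prod_{i\in I}z_i,\]
and put $\beta=\beta_\emptyset$. Fix $z_3,\dots,z_t$ and let $u$ be their sum, which is even. The average of $z_1z_2|z_1+z_2+u|$ over $z_1,z_2$ is $(|u+2|-2|u|+|u-2|)/4$. This equals $1$ if $u=0$, and $0$ otherwise. Therefore
\[\beta_{[t]}=(-1)^{t/2-1}\binom{t-2}{t/2-1}2^{2-t},\qquad\text{so}\qquad|\beta_{[t]}|\ge 1/t.\]

Let $\mu=\lceil c_0t^5\log N\rceil$ for a sufficiently large constant $c_0\ge1/\gamma$. Choose independent uniformly random vectors $u_1,\dots,u_\mu$ over $\mathrm{GF}(2)$. For each $j\in\{0,\dots,N\}$ we build one instance. In it, $s_i=-1$ for $i\le j$ and $s_i=1$ for $i>j$. For $i\in[N]$, $\ell\in[\mu]$ and $S\subseteq[N]$, define
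\[a_{i\ell}=s_i(-1)^{\langle u_\ell,v_i\rangle},\qquad\Phi(S)=\frac1\mu\sum_{\ell=1}^\mu\Big|\sum_{i\in S}a_{i\ell}\Big|.\]
The expectation of $\prod_{i\in I}a_{i\ell}$ is $\prod_{i\in I}s_i$ if $I$ is zero-sum, and $0$ otherwise. There is no nonempty zero-sum set of size less than $t$. So for $|S|=t$,
\[\mathbb E\,\Phi(S)=\begin{cases}\beta+\beta_{[t]}\prod_{i\in S}s_i&\text{if $S$ is zero-sum,}\\ \beta&\text{otherwise.}\end{cases}\]
By Hoeffding's inequality, $\Phi(S)$ deviates from its expectation by more than $1/(3t)$ with probability at most $2e^{-2\mu/(9t^4)}$. With probability at least $1-1/(10N)$, this happens for no $j$ and no $S$ of size $t$.

For a given $S$, the choice of $j$ can give $\prod_{i\in S}s_i$ either sign. So, outside the failure event, a zero-sum set of size $t$ exists if and only if
\begin{equation}\label{eq:phi}
\Phi(S)\ge\beta+\frac1{2t}\quad\text{for some $j$ and some $S$ with $|S|=t$.}
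\end{equation}

\head{The instance.}
Column $i$ has the entries $(1+a_{i\ell})/2$ in the first $\mu$ rows. As in the kernel lower bound of~\cite{FGP}, each column also has $t\mu$ private rows, in which it is the only column containing a $1$. Put
\[r=N-t+1,\qquad k=\Big\lfloor t^2\mu+\frac\mu2\Big(t-\beta-\frac1{2t}\Big)\Big\rfloor.\]
A cluster $S$ with at least two columns costs exactly $t\mu|S|+\frac\mu2(|S|-\Phi(S))$.

We need a packing with saving at least $t-1$. Unless it is a single cluster of size $t$, it covers at least $t+1$ columns and costs at least $(t+1)t\mu>k$. A single cluster $S$ of size $t$ costs at most $k$ exactly when $\Phi(S)\ge\beta+1/(2t)$. Thus \eqref{eq:phi} holds if and only if one of the $N+1$ instances is a yes-instance.

\head{Running time.}
We have $k\ge\mu$, so $r\le2^{\gamma k}$. Also $k\le c_1t^7\log N$ for a constant $c_1$. If $g(k)=o(k)$, then $g(k)\le k/(c_1t^7)+h(t)$ for some function $h$, and hence $2^{g(k)}\le2^{h(t)}N$. The matrices have polynomial size, so the whole algorithm is fixed-parameter tractable. Its error probability is at most $1/10$.
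\end{proof}

\section{A subexponential algorithm for few clusters}\label{sec:rk}

\begin{theorem}\label{thm:rk}
\Means{} is solvable in time $2^{\Oh(\sqrt{rk}+r\log k)}(nm)^{\Oh(1)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:single} we may assume $r\le k$, and then $|P|\le2k$. Suppose we have a yes-instance, and fix a minimum-cost partition of $P$ into at most $r$ clusters. Let $d_y$ be the distance from a point $y$ to the mean of its cluster. By optimality, no other mean is closer to $y$.

For a cluster $C$, put $\eta_C=\min_{y\in C}d_y$ and $\delta_C=\cost(C)/w(C)\ge\eta_C$. Call $C$ \emph{light} if $\eta_C\delta_C\le k/r$, and \emph{heavy} otherwise.

\head{Light clusters.}
If $\eta_C=0$, the mean of $C$ is a point, which we guess. Otherwise we guess $a=\eta_C$ and $b=\lceil\delta_C\rceil$, and apply Lemma~\ref{lem:means} with $ab\le2k/r$. Thus the set $L$ of all light means is guessed with $\Oh(r(\sqrt{k/r}+\log k))$ bits.

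\head{Heavy clusters.}
Let $U$ be the union of the heavy clusters. For a heavy cluster $C$,
\[\sum_{y\in C}\frac1{d_y}\le\frac{|C|}{\eta_C}\le\frac rk\,|C|\,\delta_C\le\frac rk\cost(C).\]
Hence $\sum_{y\in U}1/d_y\le r$. Since also $\sum_{y\in U}d_y\le k$, the Cauchy--Schwarz inequality gives $|U|^2\le rk$.

Sort $P$ by non-increasing distance to $L$, in any order if $L=\emptyset$. This distance is at least $d_y$ for every point $y$, and equals $d_y$ if $y\notin U$. So a point $y'\notin U$ that precedes $y\in U$ has $d_{y'}\ge d_y$, and there are at most $k/d_y$ such points. The positions of the points of $U$ therefore sum to at most
\[|U|^2+k\sum_{y\in U}\frac1{d_y}\le2rk.\]
The number of sets of positive integers with sum at most $s$ is at most
\[e^{\sqrt s}\prod_{i\ge1}\big(1+e^{-i/\sqrt s}\big)\le e^{2\sqrt s}.\]
So $U$ can be guessed with $\Oh(\sqrt{rk})$ bits.

Finally, we send each point outside $U$ to a nearest vector of $L$. We partition $U$ optimally into at most $r-|L|$ clusters by dynamic programming over its subsets, in time $3^{|U|}(nm)^{\Oh(1)}$. For the correct guesses, the total cost is at most $k$.
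\end{proof}

\section{Subexponential algorithms and ETH}\label{sec:eth}

\begin{theorem}\label{thm:eth}\leavevmode
\begin{itemize}
\item[(i)] For every $\eps>0$ there is $\gamma>0$ such that \Means{} with $r\le\gamma k$ is solvable in time $\Oh_\eps(2^{\eps k})+(nm)^{\Oh(1)}$.
\item[(ii)] If ETH fails, then for every $\eps>0$, \Means{} is solvable in time
\[2^{\eps k}(k+r)^{\Oh_\eps(1)}+(nm)^{\Oh(1)}.\]
\item[(iii)] Fix $\gamma>0$. If, for every $\eps>0$, \Means{} with $r\le\gamma k$ is solvable in time $2^{\eps k}(nm)^{\Oh_\eps(1)}$, then ETH fails.
\end{itemize}
\end{theorem}

For $r=2^{o(k)}$, the bound in (ii) is $\Oh_\eps(2^{2\eps k})+(nm)^{\Oh(1)}$.

We first split an instance into parts in which almost all the cost comes from clusters whose means lie in one ball of constant radius. In such a ball, expensive clusters can be handled by color coding with few colors. Cheap clusters are handled by satisfiability.

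Throughout this section, $\eps\le1/8$ is a power of two, and
\[\eps^*=\eps\log(1/\eps),\qquad\rho=3/\eps^3.\]
The degree of a ``polynomial'' may now depend on $\eps$. A guess is \emph{affordable} if it uses $\Oh(\eps^*k)+\Oh_\eps(\log(nm))$ bits. By Theorem~\ref{thm:single}, we may assume that $k$ exceeds any constant depending on $\eps$. The terms $\Oh_\eps(\sqrt k\log k)$ arising from Lemma~\ref{lem:hash} are then affordable.

\subsection{Localizing the means}

\begin{lemma}\label{lem:local}
Let $\cS$ be an unknown packing of cost at most $k$. One can affordably guess a partition of $P$ into $\Oh(1/\eps)$ parts with the following properties.
\begin{itemize}
\item Every cluster of $\cS$ lies within one part.
\item For each part one can affordably guess a vector $o$ such that the clusters of $\cS$ in this part whose means are at distance more than $\rho$ from $o$ have total cost at most $2\eps k$.
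\end{itemize}
\end{lemma}

\begin{proof}
Let $C_i$ be the clusters of $\cS$, with means $c_i$ and costs $k_i$. Choose $R\subseteq[m]$ by including rows pairwise independently, each with probability $\eps$. A standard sample space for this has size $(m/\eps)^{\Oh(1)}$.

Call $y\in C_i$ \emph{misplaced} if $y\cap R\ne c_i\cap R$. The expected number of misplaced points is at most $\eps k$. Let $\Psi$ be the sum of $k_ik_j$ over the ordered pairs with $d_H(c_i,c_j)>\rho$ and $c_i\cap R=c_j\cap R$. By Chebyshev's inequality, $R$ avoids a given set of more than $\rho$ rows with probability at most $1/(\eps\rho)$. So $\mathbb E\Psi\le\eps^2k^2/3$. By Markov's inequality, some $R$ in the sample space has at most $3\eps k$ misplaced points and $\Psi\le\eps^2k^2$. We guess this $R$.

Define the \emph{load} of $Q\subseteq R$ as the sum of $k_i$ over all $i$ with $c_i\cap R=Q$. Order the subsets of $R$ lexicographically. Cut this order greedily into $\Oh(1/\eps)$ intervals, each of which either has total load at most $2\eps k$ or consists of a single set of load more than $\eps k$.

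Assign each point $y$ to the interval containing $y\cap R$. This partition is guessed with $\Oh(\eps^{-1}\log n)$ bits, by sorting the points and guessing the breakpoints. Next, apply Lemma~\ref{lem:hash}(ii) to the at most $2k$ covered points. A misplaced point of $C_i$ is labeled with the number of the interval containing $c_i\cap R$, and the other covered points are labeled $0$. Move every point with a nonzero label to the indicated part. This guess is affordable, and it puts each cluster into one part.

If a part has load at most $2\eps k$, take $o=\emptyset$. Otherwise the means of its clusters agree on $R$, and their total cost $\kappa$ exceeds $\eps k$. Average over these clusters with weights $k_i/\kappa$. For some $i$, the clusters of the part with means farther than $\rho$ from $c_i$ have total cost at most $\Psi/\kappa\le\eps k$. Take $o=c_i$.

If $|C_i|\le1/\eps$, we guess the points of $C_i$ and compute its mean. Otherwise $\cost(C_i)\le\eps k\,w(C_i)$, and we guess $c_i$ by Lemma~\ref{lem:means} with $a=b=\lceil\eps k\rceil$.
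\end{proof}

\subsection{Sparsifying a packing problem}

Fix positive integers $T$ and $D$. An \emph{item} is a nonempty subset of $[K]$ of size at most $T$, together with a vector in $\{0,\dots,T\}^D$. A \emph{matching} is a set of items whose subsets are pairwise disjoint. Its \emph{signature} consists of the union of the subsets, the sum of the vectors, and the number of items.

\begin{lemma}\label{lem:sparse}
For all $T$, $D$ and $\eta>0$ there is a constant $c$ such that the following holds for $K\ge c$. Given a set $\mathcal E$ of items, one can compute in time $2^{\Oh(\eta K)}K^c$ at most $2^{\eta K}$ subsets of $\mathcal E$, called \emph{containers}, each of size at most $cK$. Every matching in $\mathcal E$ has the same signature as a matching inside some container.
\end{lemma}

\begin{proof}
Number the items, and give item $i$ the value $2^i$. A matching is \emph{canonical} if it has the least total value among the matchings with its signature. Every subset $F$ of a canonical matching is canonical. Indeed, otherwise we could replace $F$ by a matching of smaller value with the same signature.

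Choose a constant $\delta>0$ so small that, for large $K$ and $u=\lceil\delta K\rceil$, the matchings with at most $u$ items have at most $2^{\eta K}$ signatures. Let $\cF$ be the family of canonical matchings with at most $u$ items, so $|\cF|\le2^{\eta K}$. We compute $\cF$ by increasing size. At each step we extend the members found so far by one item, and keep the matching of least value for each signature.

Let $N(F)$ be the number of members of $\cF$ that contain $F$. Put $\Lambda=2^{\lceil\eta/\delta\rceil}$, so that $\Lambda^u\ge|\cF|$. For each $F\in\cF$, output the container
\[\Gamma(F)=\{e\in\mathcal E: N(F\cup\{e\})\ge N(F)/\Lambda\}.\]
It contains $F$. Since $\sum_eN(F\cup\{e\})\le uN(F)$ and $N(F)\ge1$, it has at most $\Lambda u$ items.

Let $M$ be any canonical matching. Start with $F=\emptyset$. As long as $|F|<u$ and there is an item $e\in M\setminus\Gamma(F)$, add $e$ to $F$. The set $F$ stays in $\cF$, so $N(F)\ge1$ throughout. Each step divides $N(F)$ by more than $\Lambda$, so $u$ steps are impossible. The process therefore stops with $M\subseteq\Gamma(F)$.
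\end{proof}

\subsection{Means in a small ball}

A pair $(\sigma,\kappa)$ is \emph{attainable} in $X\subseteq P$ if $X$ contains a packing with saving at least $\sigma$ and cost at most $\kappa$.

\begin{lemma}\label{lem:ball}
Let $X\subseteq P$ and a vector $o$ be given. Let $\cS$ be an unknown packing in $X$ of cost at most $k$ whose means are all within distance $\rho$ of $o$. In time $2^{\Oh(\eps^*k)}(nm)^{\Oh_\eps(1)}$, using an oracle for 3-SAT formulas with $\Oh_\eps(k)$ clauses, one can compute a set of pairs attainable in $X$. One of them is at least as good as $\cS$ in both saving and cost.

There is $\gamma>0$, depending only on $\eps$, such that the oracle is not needed if $\cS$ has at most $\gamma k$ clusters.
\end{lemma}

\begin{proof}
Translate so that $o=\emptyset$. The means of $\cS$ are then sets of size at most $\rho$. Put $s=\rho+1/\eps$, and let $T\ge2^\rho/\eps$ be an integer depending only on $\eps$, to be fixed in Step~2. A cluster of $\cS$ is \emph{large} if its cost exceeds $T$, and \emph{small} otherwise. There are at most $k/T$ large clusters.

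\head{Step 1: marking.}
A point $y$ is \emph{ordinary} if $|y|\le s$ and $w(y)\le s$. A covered point that is not ordinary either equals its mean or contributes more than $1/\eps$ to the cost. So the large clusters contain at most $k/T+\eps k\le2\eps k$ non-ordinary points. By Lemma~\ref{lem:hash}(ii), we affordably guess a set of \emph{marked} points such that a covered point is marked exactly when it is a non-ordinary point of a large cluster.

\head{Step 2: tokens and prices.}
Call a set $W$ \emph{active} if it is contained in the mean of some large cluster. Its \emph{offset} $\omega(W)$ is the minimum of $|c\setminus W|$ over all such means $c\supseteq W$. There are at most $2^\rho k/T\le\eps k$ active sets.

Let $U$ be the family of all subsets of $[m]$ of size at most $\rho$. It has polynomial size. Let $B\subseteq U$ consist of the active sets and the members of $U$ that are contained in covered ordinary points. Then $|B|\le2^{s+2}k$. Label each active set $W$ by $1+\omega(W)$, and the rest of $B$ by $0$.

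Apply Lemma~\ref{lem:hash}(ii) to this labeling with $K=2^{s+2}k$. The first term of its bound is $k\cdot\Oh_\eps(T^{-1}\log T)$. We fix $T$ so large that this is at most $\eps k$, which makes the guess affordable.

Call the sets with a nonzero guessed label \emph{tokens}, and let $\omega(W)$ be the label of $W$ minus one. For every unmarked ordinary point $y$ that contains a token, choose a token $W(y)\subseteq y$ minimizing $|y\setminus W|+\omega(W)$. The \emph{price} of $y$ is
\[w(y)\big(|y\setminus W(y)|+\omega(W(y))\big)\in\{0,\dots,2s^2\}.\]
The other points have no price. For the correct guesses, two facts hold.
\begin{itemize}
\item[(a)] If a covered point $y$ has a price, then $W(y)$ is active. This is because $W(y)\in B$.
\item[(b)] An ordinary point $y$ of a large cluster with mean $c$ has a price, which is at most $w(y)d_H(y,c)$. This is because $y\cap c$ is a token with offset at most $|c\setminus y|$.
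\end{itemize}

\head{Step 3: large clusters.}
A \emph{hub} consists of a set $c\in U$ and a nonempty collection of \emph{elements}. An element is either a marked point or a token $W\subseteq c$ with $|c\setminus W|=\omega(W)$. The \emph{profile} of the hub is $(\sigma,\kappa,a_0,\dots,a_{2s^2})$, where
\begin{itemize}
\item $\sigma$ is the number of its marked points minus one;
\item $\kappa$ is the sum of $w(y)d_H(y,c)$ over its marked points;
\item $a_i$ is the number of points $y$ of price $i$ whose token $W(y)$ belongs to the hub.
\end{itemize}
A family of hubs is \emph{compatible} if no element belongs to two of them. Its profile is the sum of their profiles.

The large clusters define a compatible family, which we call \emph{intended}. Each large cluster contributes its mean and its marked points. Each active set is given to one mean that realizes its offset. Means that receive no element are dropped, which only increases the total $\sigma$.

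The intended family has at most $3\eps k$ elements. By Lemma~\ref{lem:hash}(i), guess a coloring of all marked points and tokens with $\Oh(\eps k)$ colors that is injective on these elements.

Profiles have constant dimension and polynomially bounded entries, so there are polynomially many. For a fixed $c$, the profile is additive over the elements, apart from the term $-1$ in $\sigma$. So for each $c\in U$ and each color set $J$ we can compute all profiles of hubs at $c$ that have exactly one element of each color in $J$ and no others. Dynamic programming over color sets then gives the profiles of all families whose elements have distinct colors. These families are compatible, and the intended one is among them. This takes time $2^{\Oh(\eps k)}$ times a polynomial.

\head{Step 4: small clusters.}
Consider all clusters $C$ of at least two unmarked points with $\cost(C)\le T$. Each has at most $T+1$ points, so there are polynomially many. Give $C$ the profile $(|C|-1,\cost(C),b_0,\dots,b_{2s^2})$, where $b_i$ counts its points of price $i$.

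By Lemma~\ref{lem:hash}(i) with $\alpha=1/\eps$, guess a coloring of $X$ with $K=8k/\eps$ colors that is injective on the covered points. Each of the above clusters whose points have distinct colors gives an item, namely its color set together with its profile. A matching of items gives a packing with the same total profile, and the small clusters of $\cS$ form a matching.

Apply Lemma~\ref{lem:sparse} with $\eta=\eps^2$. We obtain $2^{\Oh(\eps k)}$ containers, each with $\Oh_\eps(k)$ items. For every container and every possible profile, we test whether the container has a matching with this total profile.

Use one Boolean variable for each item. Checking that no color is used twice takes a circuit of size $\Oh_\eps(k)$. So does adding the bounded vectors with a balanced tree of adders and comparing the sum with the profile. Each test is therefore one oracle call with $\Oh_\eps(k)$ clauses. The total profile of the small clusters of $\cS$ passes one of the tests.

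If $\cS$ has at most $\gamma k$ clusters, we can instead try all sets of at most $\gamma k$ items in each container. This suffices because a signature records the number of items. For small enough $\gamma$ there are at most $2^{\eps k}$ such sets per container.

\head{Step 5: output.}
Take every profile $(\sigma_1,\kappa_1,(a_i))$ found in Step~3, every profile $(\sigma_2,\kappa_2,(b_i))$ found in Step~4, and all integers $n_i$ with $0\le n_i\le a_i-b_i$. Output
\[\Big(\sigma_1+\sigma_2+\sum_in_i,\ \ \kappa_1+\kappa_2+\sum_ii\,n_i\Big).\]

\head{Correctness.}
We first show that every output pair is attainable, whatever the guesses. There are $a_i$ distinct points of price $i$ whose tokens belong to the chosen hubs. At most $b_i$ of them lie in the packing from Step~4. Add $n_i$ of the others to the hubs that hold their tokens. Adding such a point $y$ to its hub at $c$ costs
\[w(y)d_H(y,c)\le w(y)\big(|y\setminus W(y)|+|c\setminus W(y)|\big)=i.\]
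The marked points of the hubs lie in no other cluster, since Step~4 uses only unmarked points. Discarding hubs with fewer than two points does not decrease the saving. So we obtain a packing that attains the pair.

Now suppose that the guesses are correct. Take the intended hubs and the profile of the small clusters of $\cS$. Let $n_i$ be the number of points of price $i$ in large clusters. Every active set belongs to a hub, so (a) gives $a_i\ge b_i+n_i$. Every point of a large cluster is marked or, by (b), has a price no larger than its contribution to the cost. The corresponding output pair is therefore at least as good as $\cS$.

\head{Running time.}
We made four affordable guesses, and each branch takes time $2^{\Oh(\eps k)}(nm)^{\Oh_\eps(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eth}}

\begin{proof}[Proof of (i) and (ii)]
Apply Proposition~\ref{prop:kernel}, so that $nm=(k+r)^{\Oh(1)}$. Suppose that $\cS$ is a packing of cost at most $k$ and saving at least $|P|-r$. It has at most $r$ clusters. Guess the partition from Lemma~\ref{lem:local}, and process each part $X$ separately as follows.

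Guess $o$. The clusters of $\cS$ in $X$ with means farther than $\rho$ from $o$ cover at most $4\eps k$ points. By Lemma~\ref{lem:hash}(ii), we affordably guess a partition of $X$ into $X'$ and $X''$ such that $X'$ contains these clusters and $X''$ contains the other clusters of $\cS$ in $X$. Apply Theorem~\ref{thm:single} to $X'$ with budget $2\eps k$, and Lemma~\ref{lem:ball} to $X''$. Record all sums of a pair found for $X'$ and a pair found for $X''$, over all guesses made for $X$.

A knapsack computation now chooses one recorded pair for each part, maximizing the total saving subject to total cost at most $k$. All recorded pairs are attainable in their parts, and for the correct partition the result is at least as good as $\cS$. So the algorithm is correct.

The parts are processed separately, so their running times add. The total time is $2^{\Oh(\eps^*k)}(k+r)^{\Oh_\eps(1)}$, apart from the oracle. If $r\le\gamma k$, with $\gamma$ from Lemma~\ref{lem:ball}, no oracle is needed. If ETH fails, each oracle call can be answered in time $\Oh_\eps(2^{\eps k})$. Since $\eps^*\to0$ as $\eps\to0$, both statements follow.
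\end{proof}

\begin{proof}[Proof of (iii)]
Let $(G,q)$ be an instance of \textsc{Independent Set} with $N$ vertices and maximum degree four. We may assume $N/5\le q\le N$, since otherwise the answer is immediate. Attach pendant edges until every original vertex has degree four, and let $E$ be the resulting edge set. If $|E|<4q$, the answer is no. Otherwise let $\mathbf A$ be the vertex-edge incidence matrix, and put $r=|E|-3q$ and $k=4q$.

We claim that a cluster of $t\ge2$ edges costs at least $\frac43(t-1)$, with equality exactly for the four edges at an original vertex. Let $c$ be its mean. If $|c|$ is even, then all distances to $c$ are even and at most one is zero, so the cost is at least $2(t-1)$. If $|c|$ is odd, then all distances are odd. At most four edges are at distance one from $c$, and there are four only if $c$ is a single original vertex. The cost is thus at least $t$ for $t\le3$, and at least $4+3(t-4)$ for $t\ge4$. The claim follows.

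Hence a packing with saving at least $3q$ and cost at most $4q$ is precisely a family of $q$ edge-disjoint stars with four edges each. Such a family exists if and only if $G$ has an independent set of size $q$.

We have $r\le4N\le5k$. Repeat every row $\lceil5/\gamma\rceil$ times and multiply $k$ by the same factor. This gives an equivalent instance with $r\le\gamma k$ and $k=\Oh_\gamma(N)$. The assumed algorithms then solve \textsc{Independent Set} on these graphs in time $\Oh_\eps(2^{\eps N})$ for every $\eps>0$.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

The dependence of \Means{} on $k$ is single-exponential, and it cannot be made subexponential unless W[1] has randomized fixed-parameter algorithms. We have not tried to optimize the base of the exponential, and its best value is open. It would also be good to have a deterministic reduction in Theorem~\ref{thm:lower}, so that the assumption becomes $\mathrm{FPT}\ne\mathrm{W}[1]$.

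For the combined parameter, Theorems~\ref{thm:single} and~\ref{thm:rk} give time $2^{\Oh(\sqrt{rk})}(nm)^{\Oh(1)}$ when $r=\Oh(k/\log^2k)$ and when $r=\Omega(k)$. We do not know whether this bound holds in between.

Finally, Lemma~\ref{lem:means} relies on means being majority vectors. This fails for the $\mathrm{GF}(2)$-rank and Boolean-rank problems of~\cite{FGP}, and we do not improve the bounds for those problems.

\begin{thebibliography}{99}\small
\bibitem{AYZ} N. Alon, R. Yuster, U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{Even} A. Bhattacharyya, \'E. Bonnet, L. Egri, S. Ghoshal, Karthik C. S., B. Lin, P. Manurangsi, D. Marx. Parameterized intractability of Even Set and Shortest Vector Problem. \emph{J. ACM} 68, 2021.
\bibitem{CCC} L. Cai, S. M. Chan, S. O. Chan. Random separation: a new method for solving fixed-cardinality optimization problems. IWPEC 2006.
\bibitem{CJ} L. Cai, D. Juedes. On the existence of subexponential parameterized algorithms. \emph{J. Comput. Syst. Sci.} 67, 2003.
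\bibitem{DL} F. Dias, Y. Lima. Limits and constants of OpenAI's claimed ETH refutation. arXiv:2611.00517.
\bibitem{Feige} U. Feige. NP-hardness of hypercube 2-segmentation. arXiv:1411.0821.
\bibitem{FS} A. Firbas, M. Sorge. Cluster Editing in subexponential fixed-parameter time. arXiv:2611.27956.
\bibitem{FGP} F. V. Fomin, P. A. Golovach, F. Panolan. Parameterized low-rank binary matrix approximation. arXiv:1803.06102; ICALP 2018; \emph{Data Min. Knowl. Discov.} 34, 2020.
\bibitem{FGPu} F. V. Fomin, P. A. Golovach, N. Purohit. Parameterized complexity of categorical clustering with size constraints. arXiv:2104.07974.
\bibitem{FGS} F. V. Fomin, P. A. Golovach, K. Simonov. Parameterized $k$-clustering: the distance matters! arXiv:1902.08559.
\bibitem{FP} F. V. Fomin, M. Pilipczuk. Subexponential parameterized algorithm for computing the cutwidth of a semi-complete digraph. ESA 2013.
\bibitem{FSSW} Y. Freund, R. E. Schapire, Y. Singer, M. K. Warmuth. Using and combining predictors that specialize. STOC 1997.
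\bibitem{GHW} R. Ganian, H. P. Hoang, S. Wietheger. Matrix editing meets fair clustering: parameterized algorithms and complexity. arXiv:2512.03718.
\bibitem{HWZ} F. H\"uffner, S. Wernicke, T. Zichner. Algorithm engineering for color-coding with applications to signaling pathway detection. \emph{Algorithmica} 52, 2008.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{IM} P. Indyk, R. Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC 1998.
\bibitem{JS} D. S. Johnson, M. Szegedy. What are the least tractable instances of max independent set? SODA 1999.
\bibitem{KPR} J. Kleinberg, C. Papadimitriou, P. Raghavan. Segmentation problems. \emph{J. ACM} 51, 2004.
\bibitem{KW} D. J. Kleitman, K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.
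\bibitem{KPSXZ} M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668.
\bibitem{KZ} A. Kupavskii, D. Zakharov. Spread approximations for forbidden intersections problems. \emph{Adv. Math.} 445, 2024.
\bibitem{Marx} D. Marx. Closest substring problems with small distances. \emph{SIAM J. Comput.} 38, 2008.
\bibitem{NSS} M. Naor, L. J. Schulman, A. Srinivasan. Splitters and near-optimal derandomization. FOCS 1995.
\bibitem{OAI} OpenAI. The exponential time hypothesis is false. Preprint, 2026.
\end{thebibliography}

\end{document}
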